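\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Isospectrality and tightness]{Isospectral contact manifolds and the
tight--overtwisted dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact manifolds, isospectrality, sublaplacian, contact Laplacian,
tightness, open books}
\subjclass[2020]{Primary 58J53, 57K33; Secondary 53D35, 32V20}

\begin{abstract}
This paper is concerned with Kac's question in contact geometry: do the spectra
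of the sublaplacian, of Rumin's contact Laplacian and of the other natural
operators determine whether a contact structure is tight? We show that they do
not. In every odd dimension $\geq 3$ we produce a closed manifold with two
contact metric structures, one tight and one overtwisted, on which all the
natural differential operators are unitarily equivalent. The two Reeb flows also
have the same periods and linearized return maps.

The main ingredient is a realization theorem for coverings of contact
3-manifolds. Given a finite group $G$, any family of subgroups which is stable
under conjugation and under passing to subgroups is the family of overtwisted
quotients of a free contact action of $G$, all the other quotients being Stein
fillable.
\end{abstract}
\maketitle

\section{Introduction}
A contact structure is either tight or overtwisted. Overtwisted structures obey
an $h$-principle (\cite{El89}, \cite{BEM}), whereas the boundaries of Stein
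domains are tight. On the analytic side, a compatible metric gives rise to
several geometric differential operators. Their spectra are known to see the
volume, the curvature and part of the Reeb dynamics (see, e.g., \cite{CHT},
\cite{RS}). It is therefore natural to ask whether they also see tightness.

There is some evidence that they could. On a closed strictly pseudoconvex CR
3-manifold, if $0$ is isolated in the spectrum of the Kohn Laplacian, then the CR
structure is embeddable \cite{Ko}, and so the contact structure is Stein fillable
\cite{BdO} and tight. Tightness also follows from curvature conditions on a
compatible metric \cite{EKM}. Moreover, the contact form is an eigenform of the
curl operator, and it had been conjectured that principal eigenforms of curl
define tight structures, until this was disproved in \cite{GK}. To our knowledge
it was not known whether a tight and an overtwisted manifold can be isospectral.

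The purpose of this paper is twofold. First, we show that tightness is not a
spectral invariant in any dimension, even when the underlying manifold is fixed.
Second, as the main step, we determine which patterns of overtwistedness occur
among the intermediate coverings of a finite regular covering of contact
3-manifolds. We now describe these results in more detail.

\subsection{Contact manifolds and their natural operators}
Contact structures are assumed to be cooriented and positive. A \emph{contact
metric structure} on $M^{2n+1}$ is a pair $(\theta,J)$, where $\theta$ is a
contact form and $J$ is a complex structure on $\ker\theta$ such that
$d\theta(\cdot,J\cdot)$ is a metric on $\ker\theta$. In dimension 3 this is the
same as a strictly pseudoconvex CR structure with a pseudohermitian form.

A differential operator is \emph{natural} when it acts between Hermitian bundles
attached to $(\theta,J)$ and commutes with local isomorphisms of contact metric
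structures. The main examples are the following.\smallskip

(a) The sublaplacian, on functions and on horizontal forms.\smallskip

(b) The differentials and the Laplacians of Rumin's contact complex
\cite{Ru}.\smallskip

(c) The Hodge Laplacians of the metric $d\theta(\cdot,J\cdot)+\theta^2$ and, in
dimension 3, its curl operator.\smallskip

(d) In dimension 3, the Kohn Laplacian and the CR Yamabe and Paneitz operators.

\begin{definition}
1) Two closed contact metric manifolds are \emph{isospectral} when every natural
operator on the first is intertwined with its counterpart on the second by
unitary isomorphisms of $L^2$-spaces which preserve smooth sections.\smallskip

2) They have the \emph{same periodic data} when there is a bijection between
their simple closed Reeb orbits which preserves the periods and the conjugacy
classes of the linearized return maps.
\end{definition}

In particular, isospectral manifolds have the same heat traces, zeta functions,
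determinants and eta invariants, and the same contact analytic torsion
\cite{RS}.

\subsection{Tightness is not a spectral invariant}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq1$ there is a closed connected oriented manifold of dimension
$2n+1$ carrying two contact metric structures $(\theta_1,J_1)$ and
$(\theta_2,J_2)$ such that:\smallskip

(i) They are isospectral and have the same periodic data;\smallskip

(ii) $\ker\theta_1$ is weakly symplectically fillable, hence tight;\smallskip

(iii) $\ker\theta_2$ is overtwisted.
\end{theorem}

If we let the manifold vary, then in dimension 3 we can obtain Stein fillings and
families of any size. Recall that two subgroups $H_1$, $H_2$ of a finite group
$G$ are \emph{almost conjugate} when the permutation representations of $G$ on
$H_1\backslash G$ and $H_2\backslash G$ are isomorphic.

\begin{theorem}\label{thm:families}
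Let $H_1,\ldots,H_m$, $m\geq2$, be subgroups of a finite group which are pairwise
almost conjugate and pairwise nonconjugate, and let $I\subset\{1,\ldots,m\}$ be
nonempty. Then there are closed connected pseudohermitian 3-manifolds
$M_1,\ldots,M_m$, mutually isospectral and with the same periodic data, such that
$M_i$ is overtwisted for $i\in I$ and Stein fillable for $i\notin I$.
\end{theorem}

Such subgroups exist for every $m$ (see Example~\ref{ex:Fano}).

\subsection{Coverings with prescribed overtwistedness}
Let a finite group $G$ act freely on a contact 3-manifold $M$. As overtwisted
discs lift to coverings, the family of subgroups $H$ for which $H\backslash M$ is
overtwisted is stable under conjugation and under passing to subgroups. We shall
prove that there is no other constraint.

\begin{theorem}\label{thm:realization}
Let $G$ be a finite group and let $\cO$ be a nonempty family of proper subgroups
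of $G$ which is stable under conjugation and under passing to subgroups. Then $G$
acts freely by contactomorphisms on a closed connected contact 3-manifold $M$ in
such a way that:\smallskip

(i) $H\backslash M$ is overtwisted for $H\in\cO$;\smallskip

(ii) $H\backslash M$ is Stein fillable for $H\notin\cO$.
\end{theorem}

The excluded cases $\cO=\emptyset$ and $G\in\cO$ are trivial: take a regular
covering of a connected sum of copies of $S^1\times S^2$, with its standard
structure or with an overtwisted one.

The proof uses an open book whose page contains polygons bounded by arcs and by
their images under the monodromy. In a covering, a polygon whose corners lie on
distinct arcs forces overtwistedness. If two corners lie on the same arc, then
the diagonal joining them can be used as an intermediate position for that arc.
When every polygon has such a diagonal, this yields a factorization of the
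monodromy into right-handed Dehn twists. The two cases are distinguished by
whether some sheet is moved by \emph{all} the elements of a given subset of $G$.
A permutation character does not record this information.

\subsection{Earlier work}
We obtain isospectrality by the method of Sunada \cite{Su}, in the form given by
B\'erard \cite{Be}. Inequivalent CR manifolds with isospectral Kohn Laplacians
were constructed by Gutierrez--Lauret--Rossetti \cite{GLR}. These are quotients
of the standard sphere, and so they are all tight.

Tight structures with overtwisted finite coverings go back to Gompf
\cite[Prop.~5.1]{Go}. Coverings of such structures have been studied on lens
spaces by Honda \cite{Ho} and Fossati \cite{Fo}, and by means of open books by
Ito--Kawamuro \cite{IK1}. The overtwistedness criterion that we use
(Lemma~\ref{lem:polygon}) is a version of Wand's criterion by overtwisted regions
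\cite{Wa} (see also \cite{IK2}); we include a proof. The passage from dimension 3
to higher dimensions is the one by which Gironella \cite{Gi} constructed
virtually overtwisted manifolds. What is new here is the control of all the
intermediate coverings at once in Theorem~\ref{thm:realization}, together with
its spectral consequences.

\subsection{Organization of the paper}
Section~\ref{sec:books} gathers three lemmas on open books.
Theorem~\ref{thm:realization} is proved in Section~\ref{sec:coverings}. In
Section~\ref{sec:second} we show that $G\backslash M$ carries a second contact
structure, all of whose finite coverings are fillable. This is what allows us to
fix the manifold in Theorem~\ref{thm:main}. Finally,
Theorems~\ref{thm:main} and~\ref{thm:families} are proved in
Section~\ref{sec:isospectral}.

\section{Open books and arcs}\label{sec:books}
In this section we set up our notation and establish the facts on mapping classes
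that are needed in the sequel.

\subsection{Background}
Surfaces are compact and oriented, with nonempty boundary. We let $\Mod(S)$ be
the group of isotopy classes of diffeomorphisms of $S$ fixing $\partial S$
pointwise, and we let $t_c$ be the right-handed Dehn twist about a curve $c$. A
mapping class is \emph{positive} when it is a product of right-handed twists.
Arcs are properly embedded, and their isotopies fix the endpoints.

For $h\in\Mod(S)$ we let $M(S,h)$ be the contact 3-manifold supported by the open
book $(S,h)$. It is the quotient of $S\times[0,1]$ by $(x,1)\sim(h(x),0)$ and by
$(x,s)\sim(x,s')$ for $x\in\partial S$. We shall use the following facts
(see~\cite{Et06} for a survey).\smallskip

(OB1) If $S$ is obtained from $S'$ by attaching a 1-handle, the curve $\gamma$
crosses the cocore of the handle once, and $h'\in\Mod(S')$, then
$M(S,t_\gamma h')\simeq M(S',h')$ (\cite{Gx}).\smallskip

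(OB2) If $h$ is positive, then $M(S,h)$ is Stein fillable (\cite{Gx}, \cite{LP},
\cite{AO}).\smallskip

(OB3) If for some arc $a$ the arcs $a$ and $h(a)$ are not isotopic and, once they
are in minimal position, $h(a)$ lies to the left of $a$ at an endpoint, then
$M(S,h)$ is overtwisted (\cite{HKM07}).\smallskip

Here left and right are meant when looking from the endpoint into $S$.

\subsection{Elementary moves}
Let $u$ and $v$ be arcs with the same endpoints and with disjoint interiors. We
write $u<v$ when $v$ lies to the right of $u$ at both endpoints. In this case we
let $\gamma(u,v)$ be the closed curve $u\cup v$, pushed slightly into the
interior of $S$.

\begin{lemma}\label{lem:move}
If $u<v$, then $\gamma=\gamma(u,v)$ can be chosen so as to cross $u$ once, and
$t_\gamma(u)=v$. Moreover, $t_\gamma$ fixes every arc disjoint from $u\cup v$.
\end{lemma}
\begin{proof}
A thin neighborhood $A$ of $u\cup v$ is an annulus with core $\gamma$. Orient $u$
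from $x$ to $x'$ and extend this orientation to $u\cup v$. The sector between $u$
and $v$ lies to the right of this curve at $x$ and to its left at $x'$. Hence $x$
and $x'$ lie on different components of $\partial A$. Thus $u$ and $v$ are
spanning arcs of $A$ whose union is homotopic to the core, and so they differ by
one twist. This twist is right-handed because $u<v$. It is supported in $A$,
whence the last assertion.
\end{proof}

\subsection{Overtwisted polygons}

\begin{lemma}[compare \cite{Wa}]\label{lem:polygon}
Let $h\in\Mod(S)$ and $r\geq1$. For $j\in\mathbb Z/r$ let $a_j$ be pairwise
disjoint arcs, and let $b_j$ be pairwise disjoint arcs with $b_j$ isotopic to
$h(a_j)$. Assume that:\smallskip

(i) Each $b_j$ lies to the right of $a_j$ at both endpoints, and the only
interior intersections of these $2r$ arcs are $r$ transverse points
$y_j\in a_j\cap b_{j+1}$;\smallskip

(ii) For suitable endpoints $x_j$ of $a_j$, the subarcs $[x_j,y_j]\subset a_j$
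and $[y_j,x_{j+1}]\subset b_{j+1}$ bound an embedded disc $Q$ whose interior
misses all the arcs;\smallskip

(iii) Some arc $\kappa$ crosses $a_1$ once and misses the other $2r-1$
arcs.\smallskip

\noindent Then $M(S,h)$ is overtwisted.
\end{lemma}
\begin{proof}
We proceed by induction on $r$. Note that at $x_j$ the disc $Q$ fills the sector
between $a_j$ and $b_j$.

If $r=1$, then $Q$ is a bigon. Pushing $b_1$ across $Q$ gives an arc which lies
to the left of $a_1$ at $x_1$ and whose interior misses $a_1$. By (iii) this arc
is not isotopic to $a_1$. Hence (OB3) applies.

Suppose now that $r\geq2$. Then $a_r<b_r$. Set $\gamma=\gamma(a_r,b_r)$ and
$h'=t_\gamma^{-1}h$. By Lemma~\ref{lem:move} the class $h'$ fixes $a_r$, so it is
supported in the surface $S'$ obtained by cutting $S$ along $a_r$. By (OB1) we
have $M(S,h)\simeq M(S',h')$.

For $1<j<r$ the arc $b_j$ misses $a_r\cup b_r$, and so $h'(a_j)=b_j$. The arc
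$b_1$ crosses $a_r\cup b_r$ only at $y_r$. Therefore $h'(a_1)=t_\gamma^{-1}(b_1)$
is represented by the following arc $b_1'$. It follows $b_1$ from $x_1$ until
just before $y_r$, and then turns left. As $Q$ lies to the left of $b_1$, it now
runs inside $Q$, along $a_r$ up to $x_r$ and then along $b_r$. It leaves $Q$ by
crossing $a_{r-1}$ next to $y_{r-1}$, and follows $b_r$ to its other endpoint.
There it passes into the sector between $a_r$ and $b_r$, and comes back along
$a_r$ on the side opposite to $Q$. Finally, at $y_r$ it resumes its course along
$b_1$.

Thus $b_1'$ misses $a_r$ and $\kappa$, and its interior meets
$a_1\cup\cdots\cup a_{r-1}$ in a single point, which lies on $a_{r-1}$. Let $Q'$
be $Q$ with a thin collar of its two sides through $x_r$ removed. Then the arcs
$a_1,\ldots,a_{r-1}$ and $b_1',b_2,\ldots,b_{r-1}$, together with $Q'$ and
$\kappa$, satisfy (i)--(iii) for $(S',h')$. This completes the induction.
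\end{proof}

\subsection{Boundary twists}
The next lemma is a well-known consequence of the existence of Lefschetz pencils.

\begin{lemma}\label{lem:absorb}
Let $\Sigma$ be a connected surface of genus $g\geq2$ with $b\leq4g+4$ boundary
components, and let $T$ be the product of the twists about these components. Then
for any $\varphi\in\Mod(\Sigma)$ the class $\varphi T^m$ is positive for all $m$
large enough.
\end{lemma}
\begin{proof}
When $b=4g+4$ the class $T$ is a nonempty product of right-handed twists about
nonseparating curves \cite{Ta}. Such a relation is the monodromy of a generic
pencil of curves of bidegree $(2,g+1)$ on $\mathbb P^1\times\mathbb P^1$. Capping
off boundary components with discs gives the same statement for all $b\leq4g+4$.
Since $T$ is central and the twists about nonseparating curves are all conjugate,
$t_c^{-1}T$ is positive for every nonseparating curve $c$. As $g\geq2$, these
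twists generate $\Mod(\Sigma)$ (see \cite[Cor.~4.16]{FM}). The lemma follows.
\end{proof}

\section{Coverings with prescribed overtwistedness}\label{sec:coverings}
In this section we prove Theorem~\ref{thm:realization}. The group $G$ and the
family $\cO$ are fixed throughout.

\subsection{The page}
Let $K\in\cO$. We list the elements of $G$ outside $K$ as $g_1,\ldots,g_k$ and we
set $r=4k$. Let $D_K$ be a round disc, and let $x_j$, $j\in\mathbb Z/r$, be
points of $\partial D_K$ in clockwise order. We call them the \emph{corners}.
Seen from $x_j$, the corner $x_{j+1}$ is on the left and $x_{j-1}$ is on the
right. In the open boundary arc from $x_j$ to $x_{j+1}$ we choose four disjoint
intervals $I_j^1,I_j^2,I_j^3,I_j^4$, in this order.

From each corner $x_j$ we draw five straight chords, numbered $0,\ldots,4$ from
left to right:\smallskip

-- Chord 0 ends in $I_j^1$;

-- Chords 1 and 2 end in $I_j^4$;

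-- Chords 3 and 4 end in $I_{j-1}^2$.\smallskip

\noindent For even $j$ we also mark a point $z_j\in I_j^3$, from which we draw
five chords ending in $I_j^3$, again numbered $0,\ldots,4$ from left to right.
The points $x_j$ and $z_j$ are called the \emph{ends}. Each chord has both
endpoints in one of the closed boundary arcs $[x_j,x_{j+1}]$. Comparing the order
of the endpoints on this arc, we obtain:
\begin{equation}\label{eq:cross}
\parbox{0.82\textwidth}{Two chords cross if, and only if, for some $j$ one of
them is chord 1 or 2 of $x_j$ and the other is chord 3 or 4 of $x_{j+1}$.}
\end{equation}
Furthermore, a segment joining two nonconsecutive corners crosses no chord, and
at each of these corners it lies between chords 2 and 3.

We group the ends into ordered pairs $e=(p,q)$, called \emph{edges}, each with a
label $g_e\in G$. For $i=1,\ldots,k$ the pair $(x_{4i-3},x_{4i-1})$ is an edge
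with label $g_i$. For even $j$ the pair $(x_j,z_j)$ is an edge with label $1$.

For each edge $e=(p,q)$ we attach five bands to $D_K$, keeping the surface
oriented. Each band joins the free endpoint of a chord of $p$ to the free
endpoint of a chord of $q$. Together with the core of the band, these two chords
form an arc from $p$ to $q$. The five arcs are given by the table
\[
\begin{array}{c|ccccc}
\text{arc} & c_e & a_e & u_{e,p} & u_{e,q} & b_e\\ \hline
\text{chord of } p & 0 & 1 & 3 & 2 & 4\\
\text{chord of } q & 0 & 1 & 2 & 3 & 4
\end{array}
\]
The two ends of an edge are never consecutive corners. Hence these five arcs have
disjoint interiors, and we have
\begin{equation}\label{eq:order}
c_e<a_e,\qquad c_e<b_e,\qquad a_e<u_{e,p}<b_e,\qquad a_e<u_{e,q}<b_e.
\end{equation}
By~\eqref{eq:cross} the arcs $a_e$ are pairwise disjoint, and so are the arcs
$b_e$.

We now take the disjoint union of these surfaces as $K$ ranges over $\cO$. Along
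the boundaries of the discs, and away from the chords, we attach auxiliary bands
until the surface cut along all the arcs $a_e$ has connected boundary. This is
possible because a band joining two boundary components merges them. Lastly, we
take the boundary connected sum with a surface $Z$ of genus 2 with one boundary
component.

Let $S$ be the resulting surface and let $F\subset S$ be the complement of thin
neighborhoods of the arcs $a_e$. Thus $F$ is connected, its boundary is
connected, and its genus is at least 2. We let $\delta$ be a curve in $F$
parallel and close to $\partial F$.

\subsection{Coverings of the page}
We define a regular $G$-covering $\hat S\to S$ as follows. We take one copy
$\{g\}\times D_K$ of each disc for every $g\in G$. The five bands of an edge
$e=(p,q)$ are lifted so as to go from the end $p$ in the copy $g$ to the end $q$
in the copy $gg_e$. The auxiliary bands and $Z$ are attached within each copy.
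The group $G$ acts freely on the left. The surface $\hat S$ is connected because
the complement of a proper subgroup generates $G$.

For a subgroup $H\subset G$ we set $S_H=H\backslash\hat S$, so that $S_G=S$. This
surface has one disc $D_{K,Hg}$ for every $K\in\cO$ and every coset $Hg$. It
inherits corners, ends, edges and arcs, for which we keep the same notation, and
\eqref{eq:cross}--\eqref{eq:order} continue to hold.

\begin{definition}
An edge $e$ of $S_H$ is a \emph{loop} when its two ends are corners of the same
disc. The segment $d_e$ joining them in that disc is the \emph{diagonal} of $e$.
\end{definition}

A diagonal crosses no chord, and we have
\begin{equation}\label{eq:diag}
a_e<d_e<b_e.
\end{equation}
The disc $D_{K,Hg}$ has a loop if, and only if, $Hgg_i=Hg$ for some $g_i\notin K$.
In other words,
\begin{equation}\label{eq:loop}
D_{K,Hg}\ \text{has no loop}\quad\Longleftrightarrow\quad g^{-1}Hg\subset K.
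\end{equation}

\subsection{Moving the arcs}

\begin{lemma}\label{lem:moving}
1) There is $h_0\in\Mod(S)$ such that $h_0(a_e)=b_e$ for all edges $e$, and which
is a product of twists and inverse twists about curves that miss $Z$ and lift to
closed curves in $\hat S$.\smallskip

2) If every disc of $S_H$ has a loop, then there is a positive class
$w\in\Mod(S_H)$ such that $w(a_e)=b_e$ for all edges $e$ of $S_H$.
\end{lemma}
\begin{proof}
We treat both cases at once. In each disc we select one edge $e$, together with
an arc $m_e$. In case 1) we select the edge $(x_r,z_r)$ and we set $m_e=c_e$. In
case 2) we select a loop and we set $m_e=d_e$. In either case $m_e$ is disjoint
from all the arcs of the other edges and from the other arcs $m_{e'}$.

We pass from the system $(a_e)$ to the system $(b_e)$ by changing one arc at a
time, in three steps.\smallskip

\emph{Step 1.} For each selected edge we replace $a_e$ by $m_e$.\smallskip

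\emph{Step 2.} We switch the ends of the other edges one after the other. An edge
$e=(p,q)$ is represented by $a_e$, $u_{e,p}$, $u_{e,q}$ or $b_e$ according as its
set of switched ends is $\emptyset$, $\{p\}$, $\{q\}$ or $\{p,q\}$. We first
switch the ends $z_j$. Then we treat the discs in turn. In each disc we start
from a corner of the selected edge and we go once around clockwise, switching
every corner that does not belong to the selected edge.\smallskip

\emph{Step 3.} For each selected edge we replace $m_e$ by $b_e$.\smallskip

At every stage the arcs of the system are pairwise disjoint. This is clear in
Steps 1 and 3. In Step 2 an unswitched corner uses chord 1 or 2, while a switched
corner uses chord 3 or 4. By~\eqref{eq:cross} a crossing would require two
corners $x_j$ and $x_{j+1}$, neither of them on a selected edge, with $x_{j+1}$
switched and $x_j$ unswitched. Our ordering rules this out.

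Hence, whenever an arc $u$ is replaced by an arc $v$, the other arcs of the
system miss $u\cup v$. By Lemma~\ref{lem:move} the replacement is performed by
$t_{\gamma(u,v)}$ if $u<v$ and by $t_{\gamma(v,u)}^{-1}$ if $v<u$. In view of
\eqref{eq:order} and~\eqref{eq:diag} we always have $u<v$, except when $a_e$ is
replaced by $c_e$. This proves 2).

In case 1) the arcs $u$ and $v$ are two of the five arcs of one edge. They miss
$Z$, and their lifts with a common initial point have a common final point. Thus
$u\cup v$ lifts to closed curves, which proves 1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}
Let $\ell$ be a positive multiple of $|G|$, to be chosen large, and set
\begin{equation}\label{eq:monodromy}
h=h_0\,t_\delta^{\,\ell}\in\Mod(S).
\end{equation}
Each twist in $h_0$ lifts to $S_H$ as the product of the twists about the lifts
of its curve. This defines a lift $h_{0,H}$ of $h_0$ which fixes $\partial S_H$.
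Likewise, $t_\delta^{\,\ell}$ lifts to $\prod t_{\delta'}^{\,\ell/k(\delta')}$,
where $\delta'$ ranges over the components of the preimage of $\delta$ and the
degree $k(\delta')$ of $\delta'\to\delta$ divides $|G|$. We thus get a lift
\[
h_H=h_{0,H}\prod_{\delta'}t_{\delta'}^{\,\ell/k(\delta')}\in\Mod(S_H).
\]
Since the lifts fix the boundary and $\delta$ misses the arcs $a_e$, we have
\begin{equation}\label{eq:images}
h_H(a_e)=h_{0,H}(a_e)=b_e\qquad\text{for every edge $e$ of $S_H$}.
\end{equation}

The lift $\hat h$ of $h$ to $\hat S$ commutes with $G$. Therefore $G$ acts freely
on $M=M(\hat S,\hat h)$, and $H\backslash M=M(S_H,h_H)$. A contact form adapted to
$(S,h)$ lifts to forms adapted to all these open books. Hence we may assume that
the contact structure of $M$ is $G$-invariant and descends to that of each
$M(S_H,h_H)$.\smallskip

\emph{Proof of (i).} Let $H\in\cO$. By~\eqref{eq:loop} the disc $D=D_{H,H}$ of
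$S_H$ has no loop. Thus its corners $x_1,\ldots,x_r$ belong to $r$ distinct
edges. Let $a_j$ and $b_j$ be the arcs $a_e$ and $b_e$ of the edge through $x_j$.

In $D$ the arcs $a_j$ and $b_{j+1}$ cross at one point $y_j$, and
by~\eqref{eq:cross} there is no other crossing in $D$. A crossing in another disc
$D'$ would involve two consecutive corners of $D'$. One of them has even index,
so its edge has no other corner and is not one of our $r$ edges. Hence there is
no crossing outside $D$.

The segments $[x_j,y_j]$ and $[y_j,x_{j+1}]$ bound the central region $Q$ of $D$,
whose interior misses the arcs $a_j$ and $b_j$. The cocore of the band of $a_1$
crosses $a_1$ once and misses the other arcs. Combining this
with~\eqref{eq:images} and Lemma~\ref{lem:polygon} shows that $M(S_H,h_H)$ is
overtwisted.\smallskip

\emph{Proof of (ii).} Let $H\notin\cO$. By the stability properties of $\cO$, no
conjugate of $H$ is contained in a member of $\cO$. Thus, by~\eqref{eq:loop},
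every disc of $S_H$ has a loop. Let $w$ be the positive class provided by
Lemma~\ref{lem:moving}. Then $\varphi=w^{-1}h_{0,H}$ fixes all the arcs $a_e$.
Therefore it is supported in the preimage $F_H$ of $F$, and it preserves each
component of $F_H$. Note that $\varphi$ does not depend on $\ell$.

Let $\Sigma$ be a component of $F_H$, of genus $g$ and with $b$ boundary
components. It covers $F$ with some degree $d$, and $b\leq d$. If $g_0\geq2$ is
the genus of $F$, then $2-2g-b=d(1-2g_0)$, whence $g\geq d+1$. In particular,
$g\geq2$ and $b\leq4g+4$.

The curves $\delta'$ are parallel to the boundary components of $F_H$, and in
\[
h_H=w\cdot\varphi\prod_{\delta'}t_{\delta'}^{\,\ell/k(\delta')}
\]
all the exponents are at least $\ell/|G|$. Applying Lemma~\ref{lem:absorb} to each
component of $F_H$ shows that $h_H$ is positive as soon as $\ell$ is large
enough. Then $M(S_H,h_H)$ is Stein fillable by (OB2). As $G$ has finitely many
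subgroups, any sufficiently large multiple $\ell$ of $|G|$ works for all of them.
Theorem~\ref{thm:realization} is proved.\qed

\begin{example}
Let $G$ be any nontrivial finite group and let $\cO$ consist of the trivial
subgroup. We obtain an overtwisted manifold with a free action of $G$ whose
quotients by all the nontrivial subgroups are Stein fillable.
\end{example}

\section{A second contact structure on the base}\label{sec:second}
In this section we look at the topology of $G\backslash M$. For any integer
$\ell\geq0$ we set $N_\ell=M(S,h_0t_\delta^{\,\ell})$. We shall rely on the
following two theorems.\smallskip

(T1) If a compact connected irreducible sutured 3-manifold with annular sutures
carries a tight contact structure, with convex boundary divided by the sutures,
then it is taut. In particular, its positive and negative boundary regions are
incompressible (\cite{HKM02}).\smallskip

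(T2) If two Dehn fillings of a compact orientable irreducible 3-manifold with
torus boundary are reducible, then their slopes have intersection number at most
1 (\cite{GL}).

\begin{proposition}\label{prop:irreducible}
If $\ell$ is a large enough multiple of $|G|$, then $N_\ell$ is irreducible and
has positive first Betti number.
\end{proposition}
\begin{proof}
The monodromy is the identity on $Z$. Hence a nonseparating curve in $Z$ sweeps
out a torus in $N_\ell$ which is crossed once by a dual curve in a page. Thus
$b_1(N_\ell)>0$.

Next, write $N_\ell=U\cup W$, where $W=F\times[\frac12,1]$ and $U$ is the closure
of the complement. The curve $\Gamma=\partial F\times\{\frac34\}$ divides
$\partial W=\partial U$ into two copies $R_\pm$ of $F$. The manifold $U$ is
obtained from the handlebody $S\times[0,\frac12]$ by attaching 2-handles along the
curves
\[
s_e=(a_e\times\{\tfrac12\})\cup(b_e\times\{0\}).
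\]
In particular, the sutured manifold $(U,\Gamma)$ does not depend on $\ell$. Let
$\kappa_e$ be the cocore of the band of $a_e$. The disc
$\kappa_e\times[0,\frac12]$ meets $s_e$ once and misses the other attaching
curves. Hence each 2-handle cancels a 1-handle, and so $U$ is a handlebody. In
particular, it is irreducible.

A spine of $F$ can be made Legendrian in a page, and then $W$ is isotopic to a
standard neighborhood of this spine. Thus we may assume that $\partial U$ is
convex with dividing set $\Gamma$. (This is the description of $U$ by a partial
open book, as in \cite{HKM09}.) Since $G\notin\cO$, the manifold $N_\ell$ is Stein
fillable, hence tight, when $\ell$ is a large multiple of $|G|$. It then follows
from (T1) that $R_\pm$ are incompressible in $U$. They are also incompressible in
the product $W$.

Let $E$ be the exterior of $\Gamma$ in $N_0$. It is obtained by gluing the
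irreducible manifolds $U$ and $W$ along the incompressible surfaces $R_\pm$, and
so it is irreducible. As $\delta$ is parallel to $\partial F$, the manifold
$N_\ell$ is the Dehn filling of $E$ of slope $-1/\ell$ with respect to the page
framing. The slopes $-1/\ell$ and $-1/\ell'$ have intersection number
$|\ell-\ell'|$. Since $|G|\geq2$, by (T2) at most one multiple of $|G|$ gives a
reducible manifold. This proves the proposition.
\end{proof}

\begin{proposition}\label{prop:second}
In Theorem~\ref{thm:realization} we may require that $N=G\backslash M$ carries a
second contact structure $\xi_0$ whose pullback to every finite covering of $N$
is weakly fillable.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:irreducible} we may assume that $N$ is irreducible and
$b_1(N)>0$. Then $N$ has a taut foliation by a theorem of Gabai \cite{Ga}. By the
theorem of Eliashberg--Thurston \cite{ET} (see \cite{Bo} and \cite{KR} for
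foliations of low regularity), there is a symplectic form on $N\times[-1,1]$ which
makes it a weak filling of $(N,\xi_0)\sqcup(-N,\xi_0')$, for some contact
structures $\xi_0$ and $\xi_0'$. This filling lifts to any finite covering
$\tilde N$ of $N$. The boundary component $-\tilde N$ can then be capped off
symplectically (\cite{El04}, \cite{Et04}). This leaves a weak filling of
$(\tilde N,\xi_0)$.
\end{proof}

\section{Isospectral contact manifolds}\label{sec:isospectral}
In this section we combine the previous results with Sunada's method to prove
Theorems~\ref{thm:main} and~\ref{thm:families}.

\subsection{Transplantation}

\begin{proposition}[compare \cite{Su}, \cite{Be}]\label{prop:Sunada}
Let $B$ be a closed contact metric manifold, let $\hat B\to B$ be a regular
covering with finite group $G$, and let $H_1$ and $H_2$ be almost conjugate
subgroups of $G$. Then $B_1=H_1\backslash\hat B$ and $B_2=H_2\backslash\hat B$,
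with their lifted structures, are isospectral and have the same periodic data.
\end{proposition}
\begin{proof}
Let $V_i$ be the flat Hermitian bundle over $B$ whose fiber at $x$ consists of the
functions on the fiber of $B_i$ over $x$. If $\mathcal E$ is a Hermitian bundle
over $B$, then the sections of its pullback to $B_i$ are identified unitarily with
the sections of $\mathcal E\otimes V_i$. A natural operator on $B_i$ is the lift
of the corresponding operator on $B$, and so it is identified with that operator
twisted by $V_i$. The bundle $V_i$ is associated with the permutation
representation on $H_i\backslash G$. These two unitary representations are
isomorphic, hence unitarily equivalent. We thus get a parallel unitary
isomorphism $V_1\to V_2$, which intertwines all the twisted operators.

Next, let $\gamma$ be a simple closed Reeb orbit of $B$ with holonomy $g\in G$.
The simple closed orbits of $B_i$ over $\gamma$ correspond to the cycles of $g$ on
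$H_i\backslash G$. A cycle of length $k$ gives an orbit whose period and return map
are those of the $k$-th iterate of $\gamma$. The number of cycles of each length
is determined by the numbers of fixed points of the powers of $g$, that is, by the
character of the representation. Hence it is the same for $i=1$ and $i=2$.
\end{proof}

\begin{example}\label{ex:Fano}
Let $G=\GL_3(\mathbb F_2)$ and let $\tau$ be the involutive automorphism
$g\mapsto(g^t)^{-1}$. Let $P$ be the stabilizer of a nonzero vector and set
$L=\tau(P)$, which is the stabilizer of a nonzero covector. Both have index 7.
They are almost conjugate, because $g-1$ and its transpose have the same rank.
They are not conjugate, because $P$ fixes no nonzero covector. Taking products of
copies of $P$ and $L$ gives $2^s$ subgroups of $G^s$ which are pairwise almost
conjugate and pairwise nonconjugate.
\end{example}

\subsection{Dimension three}

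\begin{proof}[Proof of Theorem~\ref{thm:families}]
The subgroups $H_i$ are proper and have the same order. Let $\cO$ consist of the
subgroups of the conjugates of the $H_i$ with $i\in I$. Then $H_i\in\cO$ if, and
only if, $i\in I$. Let $M$ be given by Theorem~\ref{thm:realization}, and lift any
contact metric structure of $G\backslash M$ to $M_i=H_i\backslash M$. The result
follows from Proposition~\ref{prop:Sunada}.
\end{proof}

\begin{proposition}\label{prop:three}
Let $G$, $P$ and $L$ be as in Example~\ref{ex:Fano}. There is a regular
$G$-covering $\hat B\to B$ of closed connected contact 3-manifolds such
that:\smallskip

(i) $P\backslash\hat B$ is weakly fillable;\smallskip

(ii) $L\backslash\hat B$ is overtwisted;\smallskip

(iii) $P\backslash\hat B$ and $L\backslash\hat B$ are diffeomorphic as oriented
manifolds.
\end{proposition}
\begin{proof}
Let $\cO$ consist of the subgroups of the conjugates of $L$, and apply
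Theorem~\ref{thm:realization} and Proposition~\ref{prop:second}. We get a manifold
$N$ with two contact structures $\xi$ and $\xi_0$, and a surjection
$\rho:\pi_1(N)\to G$. Let $N_H$ be the covering of $N$ associated with
$\rho^{-1}(H)$. Then $(N_P,\xi)$ is Stein fillable, $(N_L,\xi)$ is overtwisted,
and $(N_L,\xi_0)$ is weakly fillable.

Let $B=(N,\xi)\#(N,\xi_0)$. We take the Darboux ball in the first summand away
from the projection of an overtwisted disc of $(N_L,\xi)$. Let $\hat B\to B$ be
associated with the homomorphism $\pi_1(N)*\pi_1(N)\to G$ which equals $\rho$ on
the first factor and $\tau\circ\rho$ on the second.

For $H\in\{P,L\}$ the manifold $H\backslash\hat B$ is obtained by removing seven
Darboux balls from each of $(N_H,\xi)$ and $(N_{\tau(H)},\xi_0)$, and by gluing the
boundary spheres in pairs. As $\tau$ exchanges $P$ and $L$, we get
\begin{align*}
P\backslash\hat B&=(N_P,\xi)\,\#\,(N_L,\xi_0)\,\#\,6(S^1\times S^2),\\
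L\backslash\hat B&=(N_L,\xi)\,\#\,(N_P,\xi_0)\,\#\,6(S^1\times S^2).
\end{align*}
This gives (iii). The first manifold is filled by attaching seven Weinstein
1-handles \cite{We} to weak fillings of $(N_P,\xi)$ and $(N_L,\xi_0)$. The second
contains an overtwisted disc. This gives (i) and (ii).
\end{proof}

\subsection{Higher dimensions}
Let $(B,\xi)$ be a closed contact manifold with a supporting open book, which
always exists \cite{Gx}. Bourgeois \cite{Bg} associated with these data a contact
structure $\eta$ on $B\times T^2$. For $g\geq2$ let $\Sigma_g\to T^2$ be a cyclic
covering of degree $g$ which is totally branched over two points. The pullback of
$\eta$ to $B\times\Sigma_g$ can be deformed into a contact structure $\eta_g$,
called a contact branched covering of $\eta$, and unique up to isotopy \cite{Gi}.
We need the following results. Here weak fillability is meant in the sense of
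\cite{MNW}, and the numbering is that of the arXiv version of \cite{Gi}.\smallskip

(H1) If $(B,\xi)$ is weakly fillable, then so is $(B\times\Sigma_g,\eta_g)$ for
all $g\geq2$ (\cite[Prop.~5.5]{Gi}).\smallskip

(H2) If $(B,\xi)$ is overtwisted, then so is $(B\times\Sigma_g,\eta_g)$ for all
$g$ large enough (\cite[proof of Prop.~5.6]{Gi}). Indeed, a component of the
branching locus is a copy of $(B,\xi)$ with a standard neighborhood whose radius
grows like $\sqrt g$, and a large enough neighborhood of an overtwisted manifold
is overtwisted \cite{CMP}.\smallskip

(H3) In every dimension, weakly fillable contact manifolds are tight
(\cite{SSZ}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show by induction that Proposition~\ref{prop:three} holds in every odd
dimension $\geq3$. Let $\hat B\to B$ be as in that proposition, in dimension
$2n-1$. Endow $B\times\Sigma_g$ with $\eta_g$ and consider the $G$-covering
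$\hat B\times\Sigma_g\to B\times\Sigma_g$.

The open book of $B$ lifts to a supporting open book of $H\backslash\hat B$. The
pullback of $\eta$ is the Bourgeois structure of this lifted open book, and the
pullback of $\eta_g$ is a contact branched covering of it. Hence
$(P\backslash\hat B)\times\Sigma_g$ is weakly fillable by (H1), and for $g$ large
$(L\backslash\hat B)\times\Sigma_g$ is overtwisted by (H2). These two manifolds are
again diffeomorphic as oriented manifolds. This completes the induction.

Now let $\hat B\to B$ be such a covering in dimension $2n+1$. Choose any contact
metric structure on $B$ and lift it to $P\backslash\hat B$ and
$L\backslash\hat B$. By Proposition~\ref{prop:Sunada} the two lifts are
isospectral and have the same periodic data. The first is weakly fillable, hence
tight by (H3), and the second is overtwisted. Transporting the second to
$P\backslash\hat B$ by an orientation-preserving diffeomorphism gives the theorem.
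\end{proof}

\begin{remark}
The contact metric structure on $B$ is arbitrary. Therefore the isospectral pairs
of Theorem~\ref{thm:main} come in infinite-dimensional families. We do not know
whether $\ker\theta_1$ and $\ker\theta_2$ can be chosen homotopic as almost contact
structures.
\end{remark}

\end{document}
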